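\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{itheorem}{Theorem}
\newtheorem{iproblem}[itheorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\supp}{supp}

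\begin{document}

\title[Superpotentials and slices of tropical currents]{A DIRECT APPROACH TO THE SUPERPOTENTIALS AND SLICES OF TROPICAL CURRENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Babaee and Dinh that a tropical current has a continuous superpotential on any compatible smooth projective toric variety. Mollifying the current by the torus action produces smooth forms, a K\"ahler identity gives an explicit potential for their variation, and the Chern--Levine--Nirenberg inequality bounds this potential. The argument allows weights of either sign and also gives H\"older continuity. We then give a short proof of their theorem on the convergence of slices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a compact K\"ahler manifold of dimension $d=p+q$, and let $\sT$ be a positive closed current of bidegree $(q,q)$ on $X$. If $q=1$ and $\sT$ has continuous local potentials, Bedford--Taylor theory defines $\sT\wedge\sS$ for every positive closed current $\sS$, and the product is continuous in $\sS$. Dinh and Sibony \cite{DS09,DS10} showed that the same holds in any bidegree when $\sT$ has a \emph{continuous superpotential}. This property passes to wedge products \cite{DS10} and, by the domination principle of Dinh, Nguy\^en and Vu \cite{DNV18}, to smaller positive closed currents. A local formulation was recently given by Ahn \cite{Ahn26}.

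\vskip 2mm
A tropical cycle $\cC\subseteq\R^d$ of dimension $p$ determines a closed $(q,q)$-current $\sT_{\cC}$ on $(\CC^*)^d$; see \cite{Bab14,BH17}. We write $\overline{\sT}_{\cC}$ for its extension by zero to a toric variety $X_\Sigma$. Babaee and Dinh \cite[Theorems 3 and 5.7]{BD25} showed that $\overline{\sT}_{\cC}$ has a continuous superpotential when $\cC$ is compatible with $\Sigma$. Their analytic treatment of stable intersections rests on this theorem, as do the tropical B\'ezout inequality and projection formula in \cite{BDG26}.

Their proof, the only one known to us, is indirect. One refines $\Sigma$ until it is compatible with hyperplanes cutting out the affine spans of all the cells, and constructs continuous potentials for these hyperplanes. One then applies the theorem on wedge products and the domination principle. Finally, one returns to $X_\Sigma$ by a descent theorem for blow-ups, which requires the exceptional divisors to avoid the support of the current. This suggests the following.

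\begin{iproblem}\label{prob}
Compute the superpotential of $\overline{\sT}_{\cC}$ on $X_\Sigma$ itself, in a form that makes its continuity evident.
\end{iproblem}

Our answer contains the theorem of Babaee and Dinh.

\begin{itheorem}[See Theorem \ref{thm:main}]\label{ithm:main}
Let $\Sigma$ be a smooth projective fan, and let $\cC$ be a tropical cycle compatible with $\Sigma$, with weights of any sign. Then $\overline{\sT}_{\cC}$ has a continuous superpotential on $X_\Sigma$. It is given by
\[
\sU(\sR)=\langle\sR,W\rangle-\int_0^1\langle\sR,V_t\rangle\,dt,
\]
where $W$ and $V_t$ are smooth forms on $X_\Sigma$, and $|\langle\sR,V_t\rangle|\le C\|\sR\|_*$ for all $0<t\le1$.
\end{itheorem}

Continuity follows from this formula by dominated convergence. The form $V_t$ is an explicit sum over the cells of $\cC$, and $dd^cV_t$ is the derivative in $t$ of the mollification of $\overline{\sT}_{\cC}$ at scale $t$. The main observation is that compatibility makes these mollifications smooth on all of $X_\Sigma$, although the torus does not act transitively.

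Apart from the closedness of $\sT_{\cC}$ and standard facts on currents and toric charts, we use only the $dd^c$-lemma and the Chern--Levine--Nirenberg inequality for smooth functions. No refinement of the fan, blow-up, product of singular currents or domination principle is needed.

The proof also gives more. The superpotential is H\"older continuous (Corollary \ref{cor:holder}). Signed cycles are treated on the given fan, whereas \cite[Remark 5.15]{BD25} and \cite[Remark A.6]{BDG26} use a fan compatible with two positive cycles whose difference is $\cC$.

\vskip 2mm
We also shorten the proof of the theorem on slices, \cite[Theorems 5 and 6.6]{BD25}. Here $T^B$ is the translated subtorus attached to a rational affine subspace $B$.

\begin{itheorem}[See Theorem \ref{thm:slice}]\label{ithm:slice}
Suppose that $B$ meets $\cC$ transversely, or just in the expected dimension, and that the smooth projective fan $\Sigma$ is compatible with $\cC+B$. Let $\sS_n$ be positive closed currents on $X_\Sigma$ such that $\sS_n\to\overline{\sT}_{\cC}$ and $\supp\sS_n\to\supp\overline{\sT}_{\cC}$. Then, whenever the slices on the left are defined,
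\[
\sS_n\wedge[\overline{T}^B]\lto\overline{\sT}_{\cC}\wedge[\overline{T}^B].
\]
\end{itheorem}

As in \cite{BD25}, we identify the limit by means of the theorems of support and Fourier coefficients. The simplification is that these coefficients are holomorphic in the slicing parameter. This replaces the Berteloot--Dinh semi-continuity theorem, the intersections with auxiliary tropical planes, and the induction on the codimension of $B$. The proof of Theorem \ref{ithm:main} is independent of this part.

\vskip 2mm
Several of our ingredients have a history. Regularising currents by averaging over automorphisms is standard on homogeneous manifolds, and is used for superpotentials in \cite{DS09}. Our description of $\sT_{\cC}$ in logarithmic coordinates is that of Lagerberg's supercurrents \cite{Lag12}; see also \cite{BGJK21}. Bounding the mass of a positive closed current near a real submanifold with a suitable plurisubharmonic function is a classical device; compare \cite{Sib85}. For measures, the Chern--Levine--Nirenberg inequality is used to obtain H\"older superpotentials in \cite{DN14}, and the H\"older continuity for $p=0$ is a special case of a theorem of Vu \cite{Vu18}.

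\section{Tools from Superpotential and Pluripotential Theory}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $d=p+q$, and put $dd^c=\frac{i}{\pi}\partial\bar\partial$. The real vector space spanned by the positive closed $(q,q)$-currents is denoted by $\sD^q(X)$, and its subspace of cohomologically trivial currents by $\sD^{q,0}(X)$. We write $\|\sS\|$ for the mass of a positive current, and
\[
\|\sR\|_*=\min\big\{\|\sR^+\|+\|\sR^-\| : \sR=\sR^+-\sR^-,\ \sR^\pm\text{ positive and closed}\big\}.
\]
A sequence converges in the \emph{$*$-topology} if it converges weakly and is bounded for $\|\cdot\|_*$. The norm dual to the $C^2$-norm on test forms is denoted by $\|\cdot\|_{-2}$.

Fix smooth closed real forms $\alpha_1,\dots,\alpha_h$ whose classes are a basis of $H^{q,q}(X,\R)$. By the $dd^c$-lemma and Poincar\'e duality, every smooth $\sR\in\sD^{p+1,0}(X)$ equals $dd^cU_{\sR}$ for a smooth real form $U_{\sR}$ with $\langle\alpha_j,U_{\sR}\rangle=0$ for all $j$.

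\begin{definition}[\cite{DS10}]
The \emph{superpotential} of $\sT\in\sD^q(X)$ is the function $\sU_{\sT}(\sR)=\langle\sT,U_{\sR}\rangle$ of the smooth form $\sR\in\sD^{p+1,0}(X)$. It is \emph{continuous} if it has an extension to $\sD^{p+1,0}(X)$ which is continuous in the $*$-topology. It is \emph{H\"older continuous} if, in addition, this extension is H\"older continuous for $\|\cdot\|_{-2}$ on $*$-bounded sets.
\end{definition}

We need the following case of the Chern--Levine--Nirenberg inequality, which amounts to $m$ integrations by parts.

\begin{theorem}[{\cite[III.3.3]{Dem12}}]\label{thm:CLN}
Let $K\subseteq X$ be compact and let $L$ be a compact neighbourhood of $K$. There is a constant $C$ such that
\[
\int_K\sS\wedge(dd^cu)^m\le C\,\big(\sup\nolimits_L|u|\big)^m\,\|\sS\|
\]
for every positive closed current $\sS$ of bidimension $(m,m)$ on $X$ and every smooth plurisubharmonic function $u$ defined near $L$.
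\end{theorem}

\subsection{The flat K\"ahler identity}
On $(\CC^*)^d$ we use the local coordinates $\zeta_j=-\log z_j=x_j+i\theta_j$, so that
\[
x=\Log(z)=(-\log|z_1|,\dots,-\log|z_d|).
\]
We identify a function or distribution $f$ on $\R^d$ with its pull-back by $\Log$. Then
\[
dd^cf=\frac{i}{4\pi}\sum_{j,k}\frac{\partial^2f}{\partial x_j\partial x_k}\,d\zeta_j\wedge d\bar\zeta_k .
\]
Let $\iota_j$ and $\bar\iota_j$ be the contractions with $\partial/\partial\zeta_j$ and $\partial/\partial\bar\zeta_j$, and set
\[
\xi_j=\frac{i}{4\pi}d\zeta_j\wedge d\bar\zeta_j=\frac{dx_j\wedge d\theta_j}{2\pi},\qquad
\Lambda=4\pi i\sum_j\iota_j\bar\iota_j,\qquad
\Delta=4\sum_j\frac{\partial^2}{\partial\zeta_j\partial\bar\zeta_j}.
\]
The Laplacian $\Delta$ acts on the coefficients of a form. We have $\Lambda\xi_j=1$, and $\Lambda$ is unchanged by a real orthogonal change of the coordinates $\zeta$. The next identity is classical.

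\begin{lemma}\label{lem:kahler}
If $\Theta$ is a smooth closed $(q,q)$-form on $(\CC^*)^d$, then $\Delta\Theta=dd^c\Lambda\Theta$.
\end{lemma}

\begin{proof}
We have $\partial\iota_j+\iota_j\partial=\partial/\partial\zeta_j$ and $\bar\partial\iota_j+\iota_j\bar\partial=0$, together with the conjugate relations. Both $\Theta$ and $\partial\Theta/\partial\bar\zeta_j$ are annihilated by $\partial$ and $\bar\partial$. Hence
\[
\frac{\partial^2\Theta}{\partial\zeta_j\partial\bar\zeta_j}=\partial\iota_j\bar\partial\bar\iota_j\Theta=-\partial\bar\partial\,\iota_j\bar\iota_j\Theta .
\]
It remains to sum over $j$.
\end{proof}

\section{Tropical Cycles and Tropical Currents}

A \emph{tropical cycle} $\cC$ of dimension $p=d-q$ is a finite rational polyhedral complex in $\R^d$ of pure dimension $p$, whose $p$-dimensional cells $\sigma$ carry integer weights $w_\sigma$ satisfying the balancing condition. Sums over $\sigma$ always run over these cells. For a polyhedron $\sigma$, let $H_\sigma$ be the linear space parallel to $\aff(\sigma)$, and let $\rec(\sigma)=\{b:\sigma+b\subseteq\sigma\}$. The cycle $\cC$ is \emph{compatible} with a fan $\Sigma$ if the recession cone $\rec(\sigma)$ of every cell belongs to $\Sigma$.

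To a rational affine subspace $A=a+H$ one attaches the translated subtorus $T^A=e^{-a}\cdot\big(\CC^*\otimes_\Z(H\cap\Z^d)\big)$. With $ds$ the Haar probability measure, set
\[
\sT_A=\int_{(S^1)^d}[s\cdot T^A]\,ds,\qquad
\sT_\sigma=\mathbf 1_{\Log^{-1}(\sigma)}\,\sT_{\aff(\sigma)},\qquad
\sT_{\cC}=\sum_\sigma w_\sigma\sT_\sigma .
\]
The balancing condition is equivalent to the closedness of $\sT_{\cC}$ on $(\CC^*)^d$ (see \cite{Bab14} and \cite[\S2]{BH17}), and we use it only in this form.

On a smooth projective toric variety, the extension by zero $\overline{\sT}_A$ is an average of integration currents on translates of the subvariety $\overline{T}^A$, so it is positive and closed. Therefore $\sT_\sigma$ has finite mass, and $0\le\overline{\sT}_\sigma\le\overline{\sT}_{\aff(\sigma)}$.

\vskip 2mm
We keep the Euclidean structure of $\R^d$ fixed throughout, even when we make a \emph{monomial change of coordinates}, that is, a change of basis of $\Z^d$. For a $p$-dimensional cell $\sigma$, let $\lambda_\sigma$ be the $p$-dimensional Lebesgue measure on $\sigma$, viewed as a distribution on $\R^d$, and put
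\[
r_\sigma(x)=\operatorname{dist}(x,\aff(\sigma)),\qquad \beta_\sigma=\tfrac12\,dd^c r_\sigma^2 .
\]
The form $\beta_\sigma$ is positive and has constant coefficients in the coordinates $\zeta$. For $q\ge1$, there is a constant $\kappa_\sigma>0$ such that
\begin{equation}\label{eq:cell}
\sT_\sigma=\kappa_\sigma\lambda_\sigma\,\beta_\sigma^q,\qquad\text{and}\qquad\Lambda\beta_\sigma^q=q\,\beta_\sigma^{q-1}.
\end{equation}
For the first equality, take monomial coordinates in which $\aff(\sigma)=\R^p\times\{c\}$. Then $\sT_\sigma=\mathbf 1_\sigma\,\delta_c(x_{p+1},\dots,x_d)\,\xi_{p+1}\wedge\dots\wedge\xi_d$ by definition, while $\beta_\sigma^q$ is a positive multiple of $\xi_{p+1}\wedge\dots\wedge\xi_d$. For the second, take orthonormal coordinates in which $H_\sigma=\R^p\times\{0\}$, so that $\beta_\sigma=\xi_{p+1}+\dots+\xi_d$.

\section{Continuity of Superpotentials}

\begin{theorem}\label{thm:main}
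Let $\cC$ be a tropical cycle of dimension $p$, with weights of any sign, compatible with a smooth projective fan $\Sigma$. Then $\sT:=\overline{\sT}_{\cC}$ belongs to $\sD^q(X_\Sigma)$ and has a continuous superpotential.
\end{theorem}

If $q=0$, then $\sT$ is a constant function and there is nothing to prove, so let $q\ge1$. Write $X=X_\Sigma$, and let $\BB$ be the closed unit ball of $\R^d$. For a $p$-dimensional cell $\sigma$, let $\Omega_\sigma\subseteq X$ be the affine toric chart of the cone $\rec(\sigma)\in\Sigma$, and let $K_\sigma$ be the closure of $\Log^{-1}(\sigma+\BB)$ in $\Omega_\sigma$.

We need two lemmas, each about a single cell. The first is where compatibility is used.

\begin{lemma}\label{lem:smooth}
The set $K_\sigma$ is compact, and $r_\sigma^2$ extends smoothly to $\Omega_\sigma$. If $\chi$ is a smooth function supported in $\BB$, then $\chi*\lambda_\sigma$ extends smoothly to $\Omega_\sigma$, with support in $K_\sigma$. Consequently, for every $m\geq 0$, the form $(\chi*\lambda_\sigma)\beta_\sigma^m$ extends smoothly to $X$.
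\end{lemma}

\begin{proof}
Write $\sigma=P+\rec(\sigma)$ with $P$ a polytope. As $\Sigma$ is smooth, there are monomial coordinates in which
\[
\rec(\sigma)=\R_{\ge0}^k\times\{0\},\qquad\Omega_\sigma=\CC^k\times(\CC^*)^{d-k}.
\]
On $\sigma+\BB$ the coordinates $x_1,\dots,x_k$ are bounded below and the others are bounded. Hence $K_\sigma$ is compact. Since $\rec(\sigma)\subseteq H_\sigma$, the function $r_\sigma^2$ is a polynomial in $x_{k+1},\dots,x_d$, so it is smooth on $\Omega_\sigma$.

Let $M$ bound the absolute values of all the coordinates on $P\cup\BB$. Let $j\le k$ and $s\ge0$. If $y_j\ge M$, then
\[
y\in\sigma\iff y+se_j\in\sigma .
\]
The direct implication is clear. Conversely, if $y+se_j=a+v$ with $a\in P$ and $v\in\rec(\sigma)$, then $v_j\ge s$, so $v-se_j\in\rec(\sigma)$. Now $f=\chi*\lambda_\sigma$ is smooth on $\R^d$, is supported in $\sigma+\BB$, and satisfies
\[
f(x+se_j)=\int_{\aff(\sigma)}\mathbf 1_\sigma(y+se_j)\,\chi(x-y)\,dy .
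\]
If $x_j\ge2M$, only points with $y_j\ge M$ contribute, so $f(x+se_j)=f(x)$. In other words,
\begin{equation}\label{eq:indep}
\text{for $j\le k$, the function $f$ does not depend on $z_j$ where $0<|z_j|<e^{-2M}$.}
\end{equation}
Near any point of $\Omega_\sigma$, it is therefore a smooth function of those coordinates which do not vanish at that point. Finally, $f\beta_\sigma^m$ has compact support in $\Omega_\sigma$, and we extend it by zero.
\end{proof}

For a function $\chi$ on $\R^d$ and $0<t\le1$, put $\chi_t(x)=t^{-d}\chi(x/t)$. Since $M$ does not depend on $\chi$, the same argument shows that $(\chi_t*\lambda_\sigma)\beta_\sigma^m$ is smooth on $(0,1]\times X$.

\begin{lemma}\label{lem:mass}
Let $\psi\ge0$ be a smooth function supported in $\BB$. There is a constant $C$ such that
\[
0\le\big\langle\sS,\;t\,(\psi_t*\lambda_\sigma)\,\beta_\sigma^{q-1}\big\rangle\le C\|\sS\|
\]
for all $0<t\le1$ and all positive closed $(p+1,p+1)$-currents $\sS$ on $X$.
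\end{lemma}

\begin{proof}
A ball of radius $t$ has $\lambda_\sigma$-measure $O(t^p)$. Hence $0\le t\,(\psi_t*\lambda_\sigma)\le C_1t^{1-q}$, and this function vanishes outside $K_\sigma\cap\{r_\sigma\le t\}$.

The functions $u_t=(r_\sigma^2+t^2)^{1/2}$ are smooth on $\Omega_\sigma$ and locally bounded, uniformly in $t$. The Hessian of $u(y)=(|y|^2+t^2)^{1/2}$ on $\R^q$ is $u^{-1}I-u^{-3}yy^{\mathsf T}\ge t^2u^{-3}I$. Therefore $dd^cu_t\ge t^2u_t^{-3}\beta_\sigma$ on the torus, and on $\Omega_\sigma$ by continuity. In particular, $u_t$ is plurisubharmonic, and $t^{-1}\beta_\sigma\le3\,dd^cu_t$ on $\{r_\sigma\le t\}$. It follows that
\[
0\le\big\langle\sS,\;t\,(\psi_t*\lambda_\sigma)\,\beta_\sigma^{q-1}\big\rangle\le3^{q-1}C_1\int_{K_\sigma}\sS\wedge(dd^cu_t)^{q-1},
\]
and Theorem \ref{thm:CLN} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $c_\sigma=w_\sigma\kappa_\sigma$. For $a\in\R^d$, multiplication by $e^{-a}$ is an automorphism of $X$ which translates $x$ by $a$. For a smooth function $\chi$ supported in $\BB$, we have
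\[
\sT*\chi:=\int_{\R^d}\chi(a)\,(e^{-a})_*\sT\,da=\sum_\sigma c_\sigma(\chi*\lambda_\sigma)\,\beta_\sigma^q .
\]
The equality holds on the torus by \eqref{eq:cell}, and on $X$ because neither side has mass outside the torus. By Lemma \ref{lem:smooth}, $\sT*\chi$ is a smooth form on $X$. It is closed on the torus, since $\sT_{\cC}$ is, and hence on $X$. Lemma \ref{lem:kahler} and \eqref{eq:cell} give
\begin{equation}\label{eq:laplace}
\sT*\Delta\chi=dd^c\Big(q\sum_\sigma c_\sigma(\chi*\lambda_\sigma)\,\beta_\sigma^{q-1}\Big)
\end{equation}
on the torus. All the forms involved are smooth on $X$, so \eqref{eq:laplace} holds on $X$.

\vskip 2mm
Choose a smooth non-increasing function $g$ on $\R$ which vanishes on $[\frac12,\infty)$, and set
\[
\psi(x)=g(|x|^2/2),\qquad\rho(x)=-g'(|x|^2/2),
\]
with $g$ chosen so that $\int\rho=1$. Both functions are non-negative and supported in $\BB$. As $t\to0$, the closed forms $\sT*\rho_t$ converge weakly to $\sT$, so $\sT$ is closed. Adding $\sum|w_\sigma|\overline{\sT}_{\aff(\sigma)}$ makes it positive, so $\sT\in\sD^q(X)$.

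Since $\nabla\psi=-x\rho$, we have
\[
\frac{\partial\rho_t}{\partial t}=-\frac1t\big(\operatorname{div}(x\rho)\big)_t=\frac1t(\Delta\psi)_t=t\,\Delta(\psi_t).
\]
Together with \eqref{eq:laplace}, this gives
\begin{equation}\label{eq:flow}
\frac{d}{dt}(\sT*\rho_t)=dd^cV_t,\qquad\text{where}\quad V_t:=q\,t\sum_\sigma c_\sigma(\psi_t*\lambda_\sigma)\,\beta_\sigma^{q-1}.
\end{equation}
Applying Lemma \ref{lem:mass} to each cell, and to both terms of a decomposition $\sR=\sR^+-\sR^-$, we get
\begin{equation}\label{eq:bound}
|\langle\sR,V_t\rangle|\le C\|\sR\|_*\qquad\text{for all }\sR\in\sD^{p+1}(X)\text{ and }0<t\le1 .
\end{equation}

\vskip 2mm
By the $dd^c$-lemma, $\sT*\rho=\alpha+dd^cW$, where $\alpha$ is a linear combination of the $\alpha_j$ and $W$ is a smooth real form. Let $\sR\in\sD^{p+1,0}(X)$ be smooth. Pairing \eqref{eq:flow} with $U_{\sR}$ and integrating over $[\varepsilon,1]$ yields
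\[
\langle\sT*\rho_\varepsilon,U_{\sR}\rangle=\langle\sR,W\rangle-\int_\varepsilon^1\langle\sR,V_t\rangle\,dt .
\]
Letting $\varepsilon\to0$, we obtain
\begin{equation}\label{eq:formula}
\sU_{\sT}(\sR)=\langle\sR,W\rangle-\int_0^1\langle\sR,V_t\rangle\,dt .
\end{equation}
By \eqref{eq:bound}, the right-hand side is defined for every $\sR\in\sD^{p+1,0}(X)$. Suppose that $\sR_n\to\sR$ in the $*$-topology. Then $\langle\sR_n,W\rangle\to\langle\sR,W\rangle$ and $\langle\sR_n,V_t\rangle\to\langle\sR,V_t\rangle$ for each $t$, because $W$ and $V_t$ are smooth. By \eqref{eq:bound} and dominated convergence, the integrals converge as well. Thus \eqref{eq:formula} is the required continuous extension.
\end{proof}

This proves Theorem \ref{ithm:main} and answers Problem \ref{prob}. The same formula gives a modulus of continuity.

\begin{corollary}\label{cor:holder}
The superpotential of $\overline{\sT}_{\cC}$ is H\"older continuous. More precisely, there is a constant $C$ such that $|\sU_{\sT}(\sR)|\le C\|\sR\|_{-2}^{1/(q+1)}$ for all $\sR\in\sD^{p+1,0}(X)$ with $\|\sR\|_*\le1$.
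\end{corollary}

\begin{proof}
The derivatives of $\psi_t*\lambda_\sigma$ in $x$ of order at most two are $O(t^{-q-2})$. By \eqref{eq:indep} and the compactness of $K_\sigma$, a derivative involving $z_j$ or $\bar z_j$ is non-zero only where $|z_j|$ is bounded away from zero, uniformly in $t$. The same bound therefore holds in the coordinates $z$, and $\|V_t\|_{C^2}=O(t^{-q-1})$. Put $\eta=\|\sR\|_{-2}$, which is bounded by a constant. By \eqref{eq:bound} and \eqref{eq:formula},
\[
|\sU_{\sT}(\sR)|\le C'\eta+C'\int_0^1\min(1,\eta\,t^{-q-1})\,dt\le C\eta^{1/(q+1)}.\qedhere
\]
\end{proof}

\begin{example}
Without compatibility, the mollifications need not be smooth. For the line $\{x_1=x_2\}\subseteq\R^2$, the tropical current on $\CC^2\subseteq\mathbb P^2$ is $dd^c\log\max(|z_1|,|z_2|)$. Each of its mollifications has a potential of the form $\log\|z\|+O(1)$, and so has Lelong number $1$ at the origin.
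\end{example}

\section{Slicing Tropical Currents}

We keep the notation $X=X_\Sigma$ and $\sT=\overline{\sT}_{\cC}$. Let $B\subseteq\R^d$ be a rational affine subspace of codimension $k$, and put $\ell=p-k$. We assume $\ell\ge0$, since otherwise all the products below vanish for degree reasons. Our hypotheses are:
\begin{itemize}
\item[(i)] $\cC$ is compatible with $\Sigma$, and $H_B$ is a union of cones of $\Sigma$;
\item[(ii)] the polyhedral complex $\cC\cap B$ has dimension at most $\ell$.
\end{itemize}
Condition (i) holds, after subdividing $\cC$, when $\Sigma$ is compatible with the common refinement $\cC+B$ of $\cC$ and $B$. Condition (ii) holds when $\cC$ and $B$ meet transversely.

After a translation and a monomial change of coordinates, $B=\R^{d-k}\times\{0\}$. The cones of $\Sigma$ contained in $B$ form a complete fan in $B$. They define an open subset $Y\times(\CC^*)^k$ of $X$, with $Y$ compact. The projection $\pi$ of this set onto $(\CC^*)^k$ is proper, and $\overline{T}^B=\pi^{-1}(1)$, which we identify with $Y$.

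An \emph{approximate identity} is a sequence of smooth positive $(k,k)$-forms $\mu_n$ of integral $1$ on $(\CC^*)^k$ whose supports shrink to the point $1$. The forms $\pi^*\mu_n$ are smooth, positive and closed on $X$, and they converge to $[Y]$ in the $*$-topology. The slice $\sS\wedge[Y]$ of a positive closed current, when it exists, is the limit of $\sS\wedge\pi^*\mu_n$ along an approximate identity.

For $\sT$ this limit exists along every approximate identity, and it equals the product in the sense of superpotentials. Indeed, with $\alpha$ as in the proof of Theorem \ref{thm:main}, that product is defined in \cite{DS10} by
\[
\langle\sT\wedge\sS,\varphi\rangle=\sU_{\sT}(\sS\wedge dd^c\varphi)+\langle\alpha\wedge\sS,\varphi\rangle .
\]
This is the usual product when $\sS$ is smooth, and it is continuous in $\sS$ by Theorem \ref{thm:main}.

\begin{theorem}\label{thm:slice}
Assume (i) and (ii). Let $\sS_n$ be positive closed currents on $X$ such that
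\begin{itemize}
\item[(a)] $\sS_n\lto\sT$ weakly;
\item[(b)] $\supp\sS_n\lto\supp\sT$ in the Hausdorff metric.
\end{itemize}
Then $\sS_n\wedge\pi^*\mu_n\lto\sT\wedge[Y]$ for every approximate identity $(\mu_n)$. In particular, $\sS_n\wedge[Y]\lto\sT\wedge[Y]$ whenever these slices are defined.
\end{theorem}

We use the two theorems of support in the following form.

\begin{theorem}[{\cite[III.2.10 and III.2.13]{Dem12}}]\label{thm:support}
Let $\sZ$ be a closed current of order zero and bidimension $(\ell,\ell)$ on a complex manifold, supported in a Cauchy--Riemann submanifold $N$.
\begin{itemize}
\item[(a)] If $N$ has Cauchy--Riemann dimension less than $\ell$, then $\sZ=0$.
\item[(b)] If $N$ has Cauchy--Riemann dimension $\ell$, and admits a submersion whose fibres $F_s$ are connected complex submanifolds of dimension $\ell$, then $\sZ=\int[F_s]\,d\nu(s)$ for a complex measure $\nu$ on the base.
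\end{itemize}
\end{theorem}

Put $E=Y\cap\supp\sT$. Call a point of $\cC\cap B$ \emph{regular} if it lies in the relative interior of an $\ell$-dimensional cell.

\begin{lemma}\label{lem:support}
Let $\sZ$ be a closed current of order zero and bidimension $(\ell,\ell)$ on $X$, supported in $E$. If $\sZ$ vanishes near $\Log^{-1}(x)$ for every regular point $x$, then $\sZ=0$.
\end{lemma}

\begin{proof}
The orbit $\mathcal O_\gamma$ of a cone $\gamma\in\Sigma$ is a torus, with logarithm map $\Log_\gamma:\mathcal O_\gamma\to\R^d/H_\gamma$. Let $z\in E\cap\mathcal O_\gamma$. Since $z\in Y$, we have $\gamma\subseteq B$. Moreover, $z$ lies in the closure of $\Log^{-1}(\sigma)$ for some $p$-dimensional cell $\sigma$. Thus $z\in K_\sigma\subseteq\Omega_\sigma$, which gives $\gamma\subseteq\rec(\sigma)$.

The characters in $\gamma^\perp$ are continuous and non-zero at $z$, so $\Log_\gamma(z)$ lies in the images of both $\sigma$ and $B$ in $\R^d/H_\gamma$. As $B+H_\gamma=B$, it lies in the image of $\sigma\cap B$. If $\gamma\ne\{0\}$, this image has dimension less than $\ell$, by (ii) and because $\sigma\cap B$ is stable under translation by $\gamma$.

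Together with the hypothesis, this shows that $\supp\sZ$ is covered by finitely many submanifolds $\Log_\gamma^{-1}(\delta)$, with $\delta$ a relatively open polyhedron of dimension less than $\ell$. Such a submanifold has Cauchy--Riemann dimension $\dim\delta$. If $\sZ\ne0$, then by Baire's theorem one of them contains a non-empty relatively open subset of $\supp\sZ$. This contradicts Theorem \ref{thm:support}(a), applied locally.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slice}]
The currents $\sS_n\wedge\pi^*\mu_n$ are positive and closed. Their masses are computed in cohomology, so they are bounded. Let $\sZ$ be a cluster value of $(\sS_n-\sT)\wedge\pi^*\mu_n$. It is closed, of order zero, and supported in $E$ by (b). We must show that $\sZ=0$. By Lemma \ref{lem:support}, it suffices to work above a regular point.

Choose monomial coordinates $(z',z'')\in(\CC^*)^\ell\times(\CC^*)^{d-\ell}$ and an open box $I'\times I''$ around this point, in which $\cC\cap B$ equals $I'\times\{c\}$. By Theorem \ref{thm:support}(b), there is a measure $\nu$ on the real torus $\Log^{-1}(c)$ such that
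\[
\sZ=\int\big[\Log^{-1}(I')\times\{s\}\big]\,d\nu(s)\qquad\text{on }\Log^{-1}(I'\times I'').
\]
Let $\Phi(z')$ be a test $(\ell,\ell)$-form of integral $1$ on $\Log^{-1}(I')$. Let $\chi(z'')$ be a test function on $\Log^{-1}(I'')$ which equals $1$ near $\Log^{-1}(c)$. For $m\in\Z^{d-\ell}$, put $\varphi=(z'')^m\chi\,\Phi$. Then $\langle\sZ,\varphi\rangle=\int s^m\,d\nu(s)$.

The support of $\bar\partial\varphi=(z'')^m\,\bar\partial\chi\wedge\Phi$ is compact and disjoint from $E$. By (b) and compactness, the point $1$ has a neighbourhood $G$ in $(\CC^*)^k$ such that
\[
\supp\bar\partial\varphi\cap\supp\sS_n\cap\pi^{-1}(G)=\varnothing\qquad\text{for all large }n.
\]
For such $n$, the distribution $f_n=\pi_*(\sS_n\wedge\varphi)$ satisfies $\bar\partial f_n=0$ on $G$, so it is a holomorphic function there. By (a), the $f_n$ converge to $f=\pi_*(\sT\wedge\varphi)$ as distributions, and hence locally uniformly on $G$. Therefore
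\[
\big\langle(\sS_n-\sT)\wedge\pi^*\mu_n,\varphi\big\rangle=\int(f_n-f)\,\mu_n\lto0 .
\]
All the Fourier coefficients of $\nu$ thus vanish, and $\nu=0$. This proves the first assertion.

Suppose now that the slices $\sS_n\wedge[Y]$ exist. By Ascoli's theorem, weak convergence of positive currents on $X$ implies convergence for $\|\cdot\|_{-2}$. We may therefore choose $\mu_n$, supported within distance $1/n$ of the point $1$, such that
\[
\big\|\sS_n\wedge\pi^*\mu_n-\sS_n\wedge[Y]\big\|_{-2}\le1/n .
\]
The second assertion then follows from the first.
\end{proof}

\end{document}
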